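\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs,esint}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cu}{\square}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\indc}{\mathbf{1}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

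\title{A short proof of the De Giorgi--Nash--Moser estimates\\ under coarse ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Armstrong, Avelin, Kuusi and Turpeinen recently proved local boundedness, a weak Harnack inequality and a Harnack inequality for coarsely elliptic equations in the optimal range of exponents. We give a short, self-contained proof of these estimates under the same hypotheses. It includes the sharp dependence on the ellipticity ratio and the endpoint exponent in the weak Harnack inequality. Our test function is obtained by subtracting a sum of cutoff functions from the subsolution, which removes the need for Whitney extensions and fractional Sobolev spaces. A single iteration over the level sets of~$\log u$ then replaces Moser iteration, Bombieri's lemma and the potential theory used at the endpoint.
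\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and overview}

Fix~$d\geq3$ and write~$\cu_0\coloneqq(-\frac12,\frac12)^d$. This paper concerns the equation
\begin{equation*}
-\nabla\cdot\a\nabla u=0\qquad\mbox{in }\cu_0\,,
\end{equation*}
for a measurable field~$\a$ of symmetric, almost everywhere positive definite matrices such that~$\tr\a$ and~$\tr\a^{-1}$ belong to~$L^1(\cu_0)$. These two integrals are used only qualitatively.

\paragraph{Integrability.} The estimates of De Giorgi~\cite{DG} and Moser~\cite{Moser} for uniformly elliptic equations were extended by Trudinger~\cite{Tr} to~$\a\in L^p$ and~$\a^{-1}\in L^q$ with~$\frac1p+\frac1q<\frac2d$. Bella and Sch\"affner~\cite{BS} reached the optimal range~$\frac1p+\frac1q<\frac2{d-1}$.

\paragraph{Coarse ellipticity.} Following~\cite{AK}, one can impose the hypotheses on effective matrices of small cells instead of on the values of~$\a$. A regularity theory of this kind was developed in~\cite{AADKM} in Trudinger's range. Armstrong, Avelin, Kuusi and Turpeinen~\cite{AAKT} obtained the optimal range, with sharp constants, using matrices defined through solutions alone. Their theorems cover coefficients in negative Sobolev spaces and have since been applied to boundary regularity~\cite{Ny}. Our purpose is to prove these theorems by a shorter and more elementary argument.

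\subsection{Main results}

The definitions and both theorems below are those of~\cite{AAKT}.

\paragraph{Weighted spaces.} Put~$|\xi|_\a^2\coloneqq\xi\cdot\a\xi$ and~$\E_A(v)\coloneqq\int_A|\nabla v|_\a^2$. For a convex open set~$U\subseteq\cu_0$, let~$H^1_\a(U)$ be the completion of~$\{v\in C^\infty(U)\cap L^1(U):\E_U(v)<\infty\}$ in the norm~$(|\fint_Uv|^2+\E_U(v))^{1/2}$, and let~$H^1_{\a,0}(U)$ be the closure of~$C^\infty_c(U)$. A function~$u\in H^1_\a(U)$ is a \emph{subsolution} if
\begin{equation}
\int_U\nabla\psi\cdot\a\nabla u\leq0\qquad\mbox{for all }0\leq\psi\in C^\infty_c(U)\,.
\label{e.sub}
\end{equation}
It is a \emph{supersolution} if~$-u$ is a subsolution, and a \emph{solution} if it is both.

\paragraph{Coarse-grained matrices.} Let~$\Q_k$ be the family of the~$3^{kd}$ open cubes of side~$3^{-k}$ that tile~$\cu_0$. We divide each of them into~$d!$ simplices according to the order of the coordinates of~$x-y$, where~$y$ is its center. These simplices form the Freudenthal triangulation~$\T_k$, which is face to face~\cite{Fr}. Each simplex~$\triangle$ carries two symmetric matrices, given by
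\begin{align}
e\cdot\a(\triangle)e&=\min\biggl\{\fint_\triangle|e+\nabla\varphi|_\a^2:\varphi\in H^1_{\a,0}(\triangle)\biggr\}\,,
\label{e.upper}\\
e\cdot\a_*^{-1}(\triangle)e&=\sup\biggl\{\fint_\triangle\bigl(2e\cdot\nabla w-|\nabla w|_\a^2\bigr):w\mbox{ is a solution in }\triangle\biggr\}\,.
\label{e.lower}
\end{align}

\paragraph{Coarse ellipticity constants.} For~$s,t>0$ and~$1<p,q<\infty$, and with the operator norm on matrices, define~$\Lambda$ and~$\lambda$ by
\begin{align*}
\Lambda^{1/2}&\coloneqq(1-3^{-s})\sum_{k\geq0}3^{-ks}\biggl(\sum_{\triangle\in\T_k}|\triangle|\,|\a(\triangle)|^p\biggr)^{\frac1{2p}}\,,\\
\lambda^{-1/2}&\coloneqq(1-3^{-t})\sum_{k\geq0}3^{-kt}\biggl(\sum_{\triangle\in\T_k}|\triangle|\,|\a_*^{-1}(\triangle)|^q\biggr)^{\frac1{2q}}\,.
\end{align*}
These are~$\Lambda_{s,1,p}(\cu_0)$ and~$\lambda_{t,1,q}(\cu_0)$ in~\cite{AAKT}. Our standing assumption is the \emph{coarse ellipticity condition}
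\begin{equation}
\theta\coloneqq1-s-t-\frac{d-1}2\Bigl(\frac1p+\frac1q\Bigr)>0\,,\qquad\Lambda<\infty\,,\qquad\lambda>0\,.
\label{e.condition}
\end{equation}
We set
\begin{equation*}
\Theta\coloneqq\frac\Lambda\lambda\,,\qquad r\coloneqq\frac{2q}{q+1}\,,\qquad r^*\coloneqq\frac{dr}{d-(1-t)r}\,.
\end{equation*}

\begin{theoremA}[Local boundedness]
\label{t.bounded}
Assume~\eqref{e.condition}. Then subsolutions in~$\cu_0$ are locally bounded above. Moreover, there is~$\gamma(d,p,q,s,t)>0$ and, for each~$\eta>0$, there is~$C(\eta,d,p,q,s,t)<\infty$ such that, for every subsolution~$u$ and~$\frac12\leq\rho_1<\rho_2\leq1$,
\begin{equation}
\norm{u_+}_{L^\infty(\rho_1\cu_0)}\leq C(\rho_2-\rho_1)^{-\frac{2\gamma}\eta}\,\Theta^{\frac{d-1}{2\eta\theta}}\norm{u_+}_{L^\eta(\rho_2\cu_0)}\,.
\label{e.bounded}
\end{equation}
\end{theoremA}

\begin{theoremA}[Harnack inequalities]
\label{t.harnack}
Assume~\eqref{e.condition}. There is~$C(d,p,q,s,t)<\infty$ such that, for every supersolution~$u\geq0$ in~$\cu_0$ and every~$0<\eta\leq r^*/2$,
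\begin{equation}
\biggl(\fint_{\frac58\cu_0}u^\eta\biggr)^{1/\eta}\leq\exp\bigl(C\sqrt\Theta\bigr)\essinf_{\frac12\cu_0}u\,.
\label{e.weak}
\end{equation}
If~$u\geq0$ is a solution, then also
\begin{equation}
\esssup_{\frac12\cu_0}u\leq\exp\bigl(C\sqrt\Theta\bigr)\essinf_{\frac12\cu_0}u\,.
\label{e.harnack}
\end{equation}
\end{theoremA}

The cases~$\eta=2$ and~$\eta<2$ of Theorem~\ref{t.bounded} are~\cite[Theorem~A and Corollary~B]{AAKT}, and Theorem~\ref{t.harnack} is~\cite[Theorem~C]{AAKT}. That paper also gives sufficient conditions for~\eqref{e.condition} and examples proving sharpness. These are separate arguments, which we neither use nor reprove.

\subsection{Relation to previous work}

\paragraph{Comparison with~\cite{AAKT}.} The original proof embeds~$H^1_\a$ into~$W^{1-t,r}$ by Calder\'on--Zygmund theory. It then localizes and slices the fractional norm, selects a radius with a maximal function, and extends the trace over a Whitney triangulation with hanging vertices~\cite[Sections~3--7]{AAKT}. Lemma~\ref{l.decomposition} and Proposition~\ref{p.cost} below replace these steps. For the Harnack inequalities, the original proof uses a second Caccioppoli inequality, three Moser iterations and the lemma of Bombieri and Giusti~\cite{BG}. Its endpoint case requires in addition Harnack chains, the potential of the measure~$-\nabla\cdot\a\nabla u$ and a capacitary bound for the mass of this measure~\cite[Section~9 and Appendix~D]{AAKT}. Proposition~\ref{p.tail} replaces these.

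We keep several ideas of~\cite{AAKT}, and prove them again where they are needed:
\begin{itemize}[itemsep=0pt]
\item the weighted calculus and the harmonic replacement of piecewise affine functions;
\item the~$L^r$ bound on mean gradients (Lemma~4.1 there);
\item the observation that a small cell meets few concentric cube boundaries (Lemma~5.5);
\item level increments adapted to the remaining energy (Proposition~8.3);
\item the use of rearrangement and of summability over scales at the endpoint (Proposition~9.7).
\end{itemize}

\paragraph{Other sources.} The gain of one dimension from a test function adapted to the subsolution on spheres is due, for these equations, to~\cite{BS}. Eriksson-Bique~\cite{EB} also localizes functions using only Poincar\'e and capacity bounds, by combining cutoff functions over a Whitney cover. Sums of cutoff functions over many scales are familiar from the comparison of capacity with Hausdorff content. Lemma~\ref{l.decomposition} is a multiscale Poincar\'e inequality in the sense of~\cite{AKM}, and we derive it from the basic identity for the Crouzeix--Raviart element~\cite{CR}.

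The logarithmic estimate is Moser's~\cite{Moser}. For earlier proofs of the classical Harnack inequality by De Giorgi's method, see~\cite{DT,LZ}. Proposition~\ref{p.tail} is a local form of the linear growth in~$N$ of the energy of~$\min\{u,N\}$, a standard tool for equations with measure data~\cite{B6}.

\subsection{Ideas of the proof}

\paragraph{Cutting off by subtraction.} The matrices~$\a(\triangle)$ provide cutoff functions~$\phi$ of controlled energy, but they give no direct bound on~$\int v^2|\nabla\phi|_\a^2$. We therefore subtract cutoff functions from~$v$ instead of multiplying by them. If~$g\geq v$ near~$\partial(\tau\cu_0)$ and~$g=0$ in a smaller cube, then
\begin{equation*}
\psi=(v-g)_+\indc_{\tau\cu_0}
\end{equation*}
is a test function. For a subsolution~$v\geq0$, it bounds the energy in the smaller cube by~$\int|\nabla g|_\a|\nabla v|_\a$. The function~$g$ only has to dominate~$v$, and the bound is subadditive in~$g$. So we expand~$v$ in step functions on triadic cubes, take absolute values, and replace the indicator of each cube meeting~$\partial(\tau\cu_0)$ by a cutoff function. After an average over~$\tau$, H\"older's inequality shows that scale~$3^{-k}$ contributes~$\sqrt\Theta\,3^{-k\theta}$ times the energy of~$v$.

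\paragraph{Local boundedness.} The scales below~$\Theta^{-1/(2\theta)}$ thus contribute a small fraction of the energy. The remaining scales can be handled in two ways. Estimating them by~$\norm{v}_{L^r}$ gives the Caccioppoli inequality. Dominating them on~$\partial(\tau\cu_0)$ by a constant~$\Delta$ shows that raising the truncation level by~$\Delta$ reduces the energy by a fixed factor. Summing these increments bounds the supremum.

\paragraph{Harnack inequalities.} For a positive supersolution~$u$, the equation of~$z=\log u$ has a quadratic gradient term. Testing it with~$\min\{\psi,L\}$ shows that a further increase of the level by~$L$ divides the energy by almost~$1+L$. Many small increments give the decay~$e^{-l}$ of the energy of~$z$ above the level~$l$. This is the exact rate for the fundamental solution of the Laplacian, and it yields Theorem~\ref{t.harnack} directly at the endpoint.

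\subsection{Organization}

Section~\ref{s.matrices} records what we use about the two matrices, and Section~\ref{s.decomposition} gives the expansion in step functions. The test function is constructed in Section~\ref{s.cost}. Sections~\ref{s.bounded} and~\ref{s.harnack} contain the proofs of the two theorems. Routine properties of~$H^1_\a$ are verified in Appendix~\ref{a.calculus}.

\subsection{Notation}

Constants~$C$ depend only on~$d,p,q,s,t$, and also on~$\eta$ in the proof of Theorem~\ref{t.bounded}. We abbreviate~$\E\coloneqq\E_{\cu_0}$, $\E_\rho\coloneqq\E_{\rho\cu_0}$ and~$H^1_\a\coloneqq H^1_\a(\cu_0)$. Radii always satisfy~$\frac12\leq\rho_1<\rho_2\leq1$, and~$\delta\coloneqq\rho_2-\rho_1$. The mean of~$f$ over~$A$ is~$(f)_A$, taken with respect to surface measure if~$A$ has dimension~$d-1$. We write~$3Q$ for the concentric threefold enlargement of a cube~$Q$, and~$\wedge$ for the minimum. A property holds \emph{on half of~$\frac12\cu_0$} if it holds on a subset of~$\frac12\cu_0$ of measure at least~$2^{-d-1}$. We use the exponents
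\begin{equation}
\kappa\coloneqq\frac{d-1}r-(1-t)\qquad\mbox{and}\qquad\gamma_0\coloneqq d+\frac{2\kappa}\theta\,.
\label{e.kappa}
\end{equation}
Here~$\kappa>0$, because~$d\geq3$ and~$r<2$. From Sobolev space theory we need only the Poincar\'e, trace and divergence theorems and the chain rule in~$W^{1,1}$, including the fact that a gradient vanishes almost everywhere on each level set~\cite[Chapter~4]{EG}.

\section{Weighted spaces and cutoff functions}
\label{s.matrices}

This section shows that the lower matrices control mean gradients and that the upper matrices provide cutoff functions. We begin with a standard lemma, proved in Appendix~\ref{a.calculus}.

\begin{lemma}[Weighted calculus]
\label{l.calculus}
Let~$U\subseteq\cu_0$ be open and convex.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The space~$H^1_\a(U)$ is continuously included in~$W^{1,1}(U)$ and contains the restrictions of elements of~$H^1_\a$. On~$H^1_{\a,0}(U)$, the expression~$\E_U^{1/2}$ is an equivalent norm, gradients have mean zero, and extension by zero maps into~$H^1_\a$.
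\item The space~$H^1_\a$ contains the Lipschitz functions and the products of its bounded elements. It contains~$\Phi(v)$ whenever~$v\in H^1_\a$ and~$\Phi:\R\to\R$ is Lipschitz and is~$C^1$ outside a finite set.
\item If~$0<\tau<1$ and~$0\leq F\in H^1_\a$ vanishes almost everywhere near~$\partial(\tau\cu_0)$, then~$F\indc_{\tau\cu_0}$ is a limit in~$H^1_\a$ of nonnegative functions in~$C^\infty_c(\cu_0)$.
\end{enumerate}
\end{lemma}

By a \emph{test function} we mean a nonnegative element of~$H^1_\a$ vanishing outside a compact subset of~$\cu_0$. By~(iii), every test function may be used in~\eqref{e.sub} for~$U=\cu_0$.

\begin{lemma}[Mean gradients]
\label{l.gradient}
For~$\triangle\in\T_k$ and~$v\in H^1_\a(\triangle)$,
\begin{equation}
|(\nabla v)_\triangle|^2\leq|\a_*^{-1}(\triangle)|\fint_\triangle|\nabla v|_\a^2\,.
\label{e.gradient}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{l.calculus}(i), the energy has a minimizer~$w$ in~$v+H^1_{\a,0}(\triangle)$. It is a solution, with mean gradient~$e\coloneqq(\nabla v)_\triangle$. Using~$cw$ in~\eqref{e.lower} gives
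\begin{equation*}
2c|e|^2-c^2\fint_\triangle|\nabla v|_\a^2\leq|\a_*^{-1}(\triangle)|\,|e|^2\qquad(c\in\R)\,,
\end{equation*}
and we maximize over~$c$.
\end{proof}

\paragraph{Normalization.} Applying~\eqref{e.gradient} to~$e\cdot x+\varphi$, with~$\varphi$ the minimizer in~\eqref{e.upper}, gives~$|\a(\triangle)|\,|\a_*^{-1}(\triangle)|\geq1$. The terms~$k=0$ in the definitions of~$\Lambda$ and~$\lambda$ then show that~$\Theta\geq1/C$. We may therefore replace~$\Theta$ by~$\max\{\Theta,1\}$. Multiplying~$\a$ by a positive constant multiplies both~$\Lambda$ and~$\lambda$ by that constant, so we may also take~$\lambda=1$. From now on, then,~$\Theta\geq1$,
\begin{equation}
\biggl(\sum_{\triangle\in\T_k}|\triangle|\,|\a(\triangle)|^p\biggr)^{\frac1{2p}}\leq C3^{ks}\sqrt\Theta\,,
\label{e.moment.upper}
\end{equation}
and the numbers
\begin{equation}
b_k\coloneqq3^{-kt}\biggl(\sum_{\triangle\in\T_k}|\triangle|\,|\a_*^{-1}(\triangle)|^q\biggr)^{\frac1{2q}}\qquad\mbox{satisfy}\qquad\sum_{k\geq0}b_k\leq C\,.
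\label{e.moment.lower}
\end{equation}

\begin{lemma}[Cutoff functions]
\label{l.cutoff}
For each~$Q\in\Q_k$ with~$3Q\subseteq\cu_0$ there is a nonnegative~$\phi_Q\in H^1_\a$ that equals one on~$Q$ and vanishes outside~$3Q$. Summing over these cubes,
\begin{equation}
\biggl(\sum_Q\E(\phi_Q)^p\biggr)^{\frac1{2p}}\leq C\sqrt\Theta\,3^{k(1+s-\frac d2+\frac d{2p})}\,.
\label{e.cutoff}
\end{equation}
\end{lemma}

\begin{proof}
Take the continuous function that is affine on each simplex of~$\T_k$, equals one at the vertices of~$Q$ and vanishes at all other vertices. Its gradient is bounded by~$C3^k$ and vanishes outside~$3Q\setminus Q$. On each simplex where its gradient~$e$ is nonzero, add the minimizer~$\varphi$ of~\eqref{e.upper}. Let~$\phi_Q$ be the positive part of the result. Then
\begin{equation*}
\E(\phi_Q)\leq C3^{k(2-d)}\max\bigl\{|\a(\triangle)|:\triangle\in\T_k,\ \triangle\subseteq3Q\bigr\}\,.
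\end{equation*}
Each simplex has volume~$3^{-kd}/d!$ and lies in at most~$3^d$ of the cubes~$3Q$, so~\eqref{e.moment.upper} gives~\eqref{e.cutoff}.
\end{proof}

\section{Decomposition by boundary averages}
\label{s.decomposition}

We approximate~$v\in H^1_\a$ by step functions whose values are the means of~$v$ over the \emph{boundaries} of the triadic cubes:
\begin{equation*}
P_kv\coloneqq\sum_{Q\in\Q_k}(v)_{\partial Q}\indc_Q\qquad\mbox{and}\qquad D_kv\coloneqq P_kv-P_{k-1}v\,.
\end{equation*}
With this choice,~$D_kv$ is controlled by the mean gradients at the single scale~$3^{-k}$.

\begin{lemma}[Scale decomposition]
\label{l.decomposition}
Let~$U\subseteq\cu_0$ be an open cube tiled by members of~$\Q_m$, and let~$v\in H^1_\a$. For~$k>m$ and~$n\geq m$,
\begin{align}
\norm{D_kv}_{L^r(U)}&\leq C3^{-k(1-t)}b_k\,\E_U(v)^{1/2}\,,
\label{e.block}\\
\norm{v-P_nv}_{L^r(U)}&\leq C3^{-n(1-t)}\E_U(v)^{1/2}\,.
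\label{e.remainder}
\end{align}
In particular~$H^1_\a\subseteq L^r(\cu_0)$. If~$U\supseteq\frac12\cu_0$ and~$v$ vanishes on half of~$\frac12\cu_0$, then also
\begin{equation}
\norm{P_mv}_{L^\infty(U)}\leq C3^{md}\,\E_U(v)^{1/2}\,.
\label{e.base}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Means over facets. For~$k\geq m$, let~$G_k$ be equal to~$|(\nabla v)_\triangle|$ on each~$\triangle\in\T_k$. Since~$\frac r2+\frac r{2q}=1$, the bound~\eqref{e.gradient} and H\"older's inequality give
\begin{equation}
\norm{G_k}_{L^r(U)}^r\leq\sum_{\triangle\in\T_k,\,\triangle\subseteq U}\bigl(|\triangle|\,|\a_*^{-1}(\triangle)|^q\bigr)^{\frac r{2q}}\E_\triangle(v)^{\frac r2}\leq\bigl(3^{kt}b_k\,\E_U(v)^{1/2}\bigr)^r\,.
\label{e.G}
\end{equation}
Given~$\triangle\in\T_k$, let~$\ell$ be the affine function whose value at the barycenter of each of the~$d+1$ facets~$F$ is~$(v)_F$. Then~$v-\ell$ has mean zero on every facet, so~$\nabla\ell=(\nabla v)_\triangle$ by the divergence theorem. Hence the means of~$v$ over two facets of~$\triangle$ differ by at most~$\sqrt d\,3^{-k}|(\nabla v)_\triangle|$.

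Now let~$V$ be a cube tiled by members of~$\Q_k$. Any two simplices of~$\T_k$ in~$V$ are joined by a chain of distinct simplices in~$V$ in which neighbors share a facet. Summing along the chain gives
\begin{equation}
|(v)_F-(v)_{F'}|\leq C3^{k(d-1)}\int_VG_k
\label{e.chain}
\end{equation}
for any two facets~$F,F'$ of simplices of~$\T_k$ in~$V$. By averaging, the same holds when~$F$ and~$F'$ are unions of such facets.

\smallskip

\emph{Step 2.} The three estimates. For~$k>m$, apply~\eqref{e.chain} to the boundaries of a cube~$V\in\Q_{k-1}$ and of one of its children. This gives~$|D_kv|\leq C3^{-k}(G_k)_V$ on~$V$, and~\eqref{e.block} follows from Jensen's inequality and~\eqref{e.G}.

The trace and Poincar\'e inequalities on each cube give~$\norm{v-P_kv}_{L^1(U)}\leq C3^{-k}\norm{\nabla v}_{L^1(U)}\to0$. Thus~$v-P_nv=\sum_{k>n}D_kv$, and summing~\eqref{e.block} proves~\eqref{e.remainder}.

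Finally,~\eqref{e.chain} with~$V=U$ and~$k=m$, together with~\eqref{e.G}, bounds the oscillation of~$P_mv$ on~$U$ by~$C3^{m(d-1+t)}\E_U(v)^{1/2}$. Restricting~\eqref{e.remainder} with~$n=m$ to the set~$\{v=0\}$ shows that~$|P_mv|\leq C\E_U(v)^{1/2}$ on at least one cube in~$U$. Since~$t<1$, this proves~\eqref{e.base}.
\end{proof}

\section{Cutting off by subtraction}
\label{s.cost}

This section contains the main estimate, which involves no equation. The following quantity measures the error made in replacing~$v$ by a test function.

\begin{definition}[Cost of cutting off]
\label{d.cost}
For~$0\leq v\in H^1_\a$ and radii~$\rho_1<\rho_2$, let~$\K(v)=\K(v;\rho_1,\rho_2)$ be the infimum of
\begin{equation*}
\limsup_{i\to\infty}\int_{\{\psi_i>0\}}|\nabla\psi_i-\nabla v|_\a\,|\nabla v|_\a
\end{equation*}
over all sequences of test functions with~$\psi_i\leq v\indc_{\rho_2\cu_0}$ and~$\psi_i\to v$ almost everywhere in~$\rho_1\cu_0$.
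\end{definition}

\begin{proposition}[Estimate of the cost]
\label{p.cost}
Let~$0\leq v\in H^1_\a$ and~$0<\eps\leq\sqrt\Theta$, and set
\begin{equation*}
X\coloneqq\E_{\rho_2}(v)^{1/2}\qquad\mbox{and}\qquad H\coloneqq\bigl(\eps^{-1}\delta^{-2}\sqrt\Theta\bigr)^{1/\theta}\,.
\end{equation*}
Then
\begin{equation}
\K(v)\leq\eps X\bigl(X+CH^{1-t}\norm{v}_{L^r(\rho_2\cu_0)}\bigr)\,.
\label{e.cost.norm}
\end{equation}
If~$v$ vanishes on half of~$\frac12\cu_0$, then there is a number~$\Delta$ such that
\begin{equation}
0\leq\Delta\leq C\delta^{-d}H^\kappa X\qquad\mbox{and}\qquad\K\bigl((v-\Delta)_+\bigr)\leq\eps X^2\,.
\label{e.cost.level}
\end{equation}
\end{proposition}

\begin{proof}
Let~$m$ and~$n$ be the least integers with~$3^m\geq20/\delta$ and~$3^n\geq C_0H$, where~$C_0\geq20$ will be chosen in Step~3. Since~$H\geq\delta^{-1}$, we have~$n\geq m$. Put~$J\coloneqq(\rho_1+\frac\delta3,\rho_2-\frac\delta3)$. Let~$U$ be the open cube tiled by the members of~$\Q_m$ whose closures meet~$(\rho_2-\frac\delta3)\overline{\cu}_0$, so that~$\frac12\cu_0\subseteq U\Subset\rho_2\cu_0$.

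For~$\tau\in J$ and~$k\geq m$, let~$\Q_k(\tau)$ consist of the cubes~$Q\in\Q_k$ whose closures meet~$\partial(\tau\cu_0)$. These cubes satisfy~$Q\subseteq U$ and~$3Q\subseteq\rho_2\cu_0\setminus\rho_1\cu_0$. Their closures cover a neighborhood of~$\partial(\tau\cu_0)$, and for~$k>m$ their parents belong to~$\Q_{k-1}(\tau)$. A fixed cube lies in~$\Q_k(\tau)$ only for~$\tau$ in an interval of length at most~$2\cdot3^{-k}$. Hence, with~$\Q_k(J)\coloneqq\bigcup_{\tau\in J}\Q_k(\tau)$, any numbers~$x_Q\geq0$ satisfy
\begin{equation}
\int_J\sum_{Q\in\Q_k(\tau)}x_Q\,d\tau\leq2\cdot3^{-k}\sum_{Q\in\Q_k(J)}x_Q\,.
\label{e.count}
\end{equation}

\emph{Step 1.} The test functions. Fix~$\Delta\geq0$, and let smooth functions~$v_i$ converge to~$v$ in~$H^1_\a$ and almost everywhere. The trace theorem gives~$P_nv_i\to P_nv$ uniformly. Since each~$v_i$ is uniformly continuous on~$\overline U$, we can choose integers~$N_i>n$ such that
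\begin{equation*}
\sigma_i\coloneqq\norm{v_i-P_{N_i}v_i}_{L^\infty(U)}+\norm{P_nv_i-P_nv}_{L^\infty(U)}\longrightarrow0\,.
\end{equation*}
For fixed~$i$, put~$f_n\coloneqq(P_nv-\Delta)_+$ and~$f_k\coloneqq|D_kv_i|$ for~$n<k\leq N_i$. Each~$f_k$ has a constant value~$f_k(Q)$ on each~$Q\in\Q_k$. By telescoping,
\begin{equation}
v_i\leq\Delta+\sigma_i+\sum_{k=n}^{N_i}f_k\qquad\mbox{almost everywhere in }U\,.
\label{e.majorant}
\end{equation}
For~$\tau\in J$, define
\begin{equation*}
g\coloneqq\sum_{k=n}^{N_i}\sum_{Q\in\Q_k(\tau)}f_k(Q)\,\phi_Q\qquad\mbox{and}\qquad\psi_{i,\tau}\coloneqq\bigl((v\wedge v_i)-\Delta-\sigma_i-g\bigr)_+\indc_{\tau\cu_0}\,.
\end{equation*}
On each cube of~$\Q_{N_i}(\tau)$ we have~$g\geq\sum_kf_k$, because this cube and its ancestors up to generation~$n$ occur in the sum defining~$g$. By~\eqref{e.majorant}, the positive part above vanishes almost everywhere near~$\partial(\tau\cu_0)$. So~$\psi_{i,\tau}$ is a test function, by Lemma~\ref{l.calculus}.

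Since~$g\geq0$ everywhere and~$g=0$ in~$\rho_1\cu_0$, the sequence~$\psi_{i,\tau_i}$ is admissible in the definition of~$\K((v-\Delta)_+)$ for any choice of~$\tau_i\in J$. On the set~$\{\psi_{i,\tau}>0\}$ we have~$\nabla(v-\Delta)_+=\nabla v$ and
\begin{equation*}
|\nabla\psi_{i,\tau}-\nabla v|_\a\leq|\nabla(v_i-v)|_\a+|\nabla g|_\a\,.
\end{equation*}
The triangle and Cauchy--Schwarz inequalities therefore give
\begin{equation}
\int_{\{\psi_{i,\tau}>0\}}|\nabla\psi_{i,\tau}-\nabla v|_\a\,|\nabla v|_\a\leq\E(v_i-v)^{1/2}X+\sum_{k=n}^{N_i}I_k(\tau)\,,
\label{e.error}
\end{equation}
where
\begin{equation*}
I_k(\tau)\coloneqq\sum_{Q\in\Q_k(\tau)}f_k(Q)\,\E(\phi_Q)^{1/2}\,\E_{3Q}(v)^{1/2}\,.
\end{equation*}

\emph{Step 2.} Averaging over the radius. Define~$\beta\in(\frac12,1)$ by
\begin{equation*}
\frac1\beta\coloneqq\frac1r+\frac1{2p}+\frac12=1+\frac1{2p}+\frac1{2q}\,.
\end{equation*}
We use~$(\sum x_Q)^\beta\leq\sum x_Q^\beta$, then~\eqref{e.count}, and then H\"older's inequality. With sums over~$Q\in\Q_k(J)$, this gives
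\begin{align}
\biggl(\int_JI_k^\beta\biggr)^{\frac1\beta}&\leq C3^{-\frac k\beta}\biggl(\sum_Qf_k(Q)^r\biggr)^{\frac1r}\biggl(\sum_Q\E(\phi_Q)^p\biggr)^{\frac1{2p}}\biggl(\sum_Q\E_{3Q}(v)\biggr)^{\frac12}\notag\\
&\leq C\sqrt\Theta\,3^{k(1-t-\theta)}\norm{f_k}_{L^r(U)}X\,.
\label{e.holder}
\end{align}
For the second line, the three brackets are bounded by~$3^{kd/r}\norm{f_k}_{L^r(U)}$, by~\eqref{e.cutoff} and by~$CX$, respectively, and
\begin{equation*}
-\frac1\beta+\frac dr+1+s-\frac d2+\frac d{2p}=s+\frac{d-1}2\Bigl(\frac1p+\frac1q\Bigr)=1-t-\theta\,.
\end{equation*}
For~$k>n$, the estimate~\eqref{e.block} bounds the right side of~\eqref{e.holder} by~$C\sqrt\Theta\,3^{-k\theta}\E_{\rho_2}(v_i)^{1/2}X$. Since~$\theta>0$, the~$\beta$-th powers of these bounds form a convergent geometric series.

Let~$J'\subseteq J$ be measurable with~$|J'|\geq\frac12|J|=\frac\delta6$. For each~$i$, choose~$\tau_i\in J'$ at which~$(\sum_kI_k)^\beta$ is at most its mean over~$J'$, and hence at most~$6\delta^{-1}\sum_k\int_{J'}I_k^\beta$. We let~$i\to\infty$ in~\eqref{e.error}. As~$I_n$ does not depend on~$i$ and~$1/\beta<2$, we obtain
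\begin{equation}
\K\bigl((v-\Delta)_+\bigr)\leq C\delta^{-2}\biggl(\sqrt\Theta\,3^{-n\theta}X^2+\Bigl(\int_{J'}I_n^\beta\Bigr)^{1/\beta}\biggr)\,.
\label{e.master}
\end{equation}

\emph{Step 3.} Proof of~\eqref{e.cost.norm}. Take~$\Delta=0$ and~$J'=J$. By~\eqref{e.remainder}, we have~$\norm{f_n}_{L^r(U)}\leq\norm{v}_{L^r(U)}+C3^{-n(1-t)}X$. So~\eqref{e.holder} and~\eqref{e.master} give
\begin{equation*}
\K(v)\leq C\delta^{-2}\sqrt\Theta\,3^{-n\theta}X\bigl(X+3^{n(1-t)}\norm{v}_{L^r(\rho_2\cu_0)}\bigr)\,.
\end{equation*}
The constants here and in~\eqref{e.master} do not depend on~$C_0$, and~$\delta^{-2}\sqrt\Theta\,3^{-n\theta}\leq C_0^{-\theta}\eps$. We fix~$C_0$ so that~$C_0^\theta$ exceeds both constants. Since~$3^n\leq3C_0H$, this proves~\eqref{e.cost.norm}.

\smallskip

\emph{Step 4.} Proof of~\eqref{e.cost.level}. Let~$M(\tau)$ be the largest value of~$|P_nv|$ on the cubes of~$\Q_n(\tau)$. For~$k>m$, let~$M_k(\tau)$ be the largest value of~$|D_kv|$ on the cubes of~$\Q_k(\tau)$. By~\eqref{e.base},
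\begin{equation*}
M(\tau)\leq C\delta^{-d}X+\sum_{m<k\leq n}M_k(\tau)\,.
\end{equation*}
We bound~$M_k^r$ by the corresponding sum and use~\eqref{e.count} and~\eqref{e.block} to get
\begin{equation*}
\int_JM_k\leq\biggl(\int_JM_k^r\biggr)^{1/r}\leq C3^{k(d-1)/r}\norm{D_kv}_{L^r(U)}\leq C3^{k\kappa}X\,.
\end{equation*}
Since~$\kappa>0$, the number~$\Delta\coloneqq2\fint_JM$ is at most~$C\delta^{-d}H^\kappa X$. By Chebyshev's inequality, the set~$J'\coloneqq\{\tau\in J:M(\tau)\leq\Delta\}$ has measure at least~$\frac12|J|$. On this set~$I_n=0$, so~\eqref{e.master} and the choice of~$C_0$ give~\eqref{e.cost.level}.
\end{proof}

\section{Energy estimates and local boundedness}
\label{s.bounded}

This section proves Theorem~\ref{t.bounded}. Throughout,~$u$ is a subsolution in~$\cu_0$. The equation enters only through the next lemma.

\begin{lemma}[Testing a subsolution]
\label{l.test}
For~$l\in\R$, the function~$v\coloneqq(u-l)_+$ satisfies~$\E_{\rho_1}(v)\leq\K(v)$.
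\end{lemma}

\begin{proof}
Let~$\psi_i$ be as in Definition~\ref{d.cost}. Where~$\psi_i>0$ we have~$v>0$, and so~$\nabla u=\nabla v$. Hence
\begin{equation*}
0\geq\int_{\cu_0}\nabla\psi_i\cdot\a\nabla u\geq\E_{\{\psi_i>0\}}(v)-\int_{\{\psi_i>0\}}|\nabla\psi_i-\nabla v|_\a\,|\nabla v|_\a\,.
\end{equation*}
Almost every point of~$\rho_1\cu_0\cap\{v>0\}$ lies in~$\{\psi_i>0\}$ for all large~$i$. Fatou's lemma concludes the proof.
\end{proof}

\subsection{The Caccioppoli inequality}

We recall the usual absorption argument. Suppose that~$\alpha>0$, that~$f\geq0$ is bounded, and that~$f(\rho)\leq\frac12f(\rho')+B(\rho'-\rho)^{-\alpha}$ whenever~$\rho_1\leq\rho<\rho'\leq\rho_2$. Iterating along the radii~$\rho_2-2^{-j/(2\alpha)}\delta$, $j\geq0$, gives
\begin{equation}
f(\rho_1)\leq C(\alpha)B\delta^{-\alpha}\,.
\label{e.absorb}
\end{equation}

\begin{proposition}[Caccioppoli inequality]
\label{p.caccioppoli}
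We have
\begin{equation*}
\E_{\rho_1}(u_+)^{1/2}\leq C\delta^{-\frac2\theta}\,\Theta^{\frac{1-t}{2\theta}}\norm{u_+}_{L^r(\rho_2\cu_0)}\,.
\end{equation*}
\end{proposition}

\begin{proof}
Let~$\rho_1\leq\rho<\rho'\leq\rho_2$. Lemma~\ref{l.test}, the bound~\eqref{e.cost.norm} with~$\eps=\frac14$ and Young's inequality give
\begin{equation*}
\E_\rho(u_+)\leq\tfrac12\E_{\rho'}(u_+)+C(\rho'-\rho)^{-\frac4\theta}\,\Theta^{\frac{1-t}\theta}\norm{u_+}_{L^r(\rho_2\cu_0)}^2\,.
\end{equation*}
Now apply~\eqref{e.absorb}.
\end{proof}

\subsection{Iteration over levels}

\begin{proposition}[Supremum bound by the energy]
\label{p.sup}
If~$u\leq l$ on half of~$\frac12\cu_0$, then
\begin{equation}
\esssup_{\rho_1\cu_0}u\leq l+C\delta^{-\gamma_0}\,\Theta^{\frac\kappa{2\theta}}\,\E_{\rho_2}\bigl((u-l)_+\bigr)^{1/2}\,.
\label{e.sup}
\end{equation}
\end{proposition}

\begin{proof}
Let~$\eps\coloneqq4^{-\gamma_0-1}$, $R_j\coloneqq\rho_1+2^{-j}\delta$ and~$l_0\coloneqq l$. Given~$l_j\geq l$, put~$X_j\coloneqq\E_{R_j}((u-l_j)_+)^{1/2}$. Let~$\Delta_j$ be the number given by~\eqref{e.cost.level} for~$(u-l_j)_+$ and the radii~$R_{j+1}<R_j$, and set~$l_{j+1}\coloneqq l_j+\Delta_j$. By~\eqref{e.cost.level} and Lemma~\ref{l.test},
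\begin{equation*}
\Delta_j\leq C2^{j\gamma_0}\delta^{-\gamma_0}\,\Theta^{\frac\kappa{2\theta}}X_j\qquad\mbox{and}\qquad X_{j+1}\leq2^{-\gamma_0-1}X_j\,.
\end{equation*}
Thus~$l_j$ increases to a limit~$l_\infty$ that is bounded by the right side of~\eqref{e.sup}. Since~$X_j\to0$, the function~$(u-l_\infty)_+$ has zero energy in~$\rho_1\cu_0$ and is constant there. It vanishes on half of~$\frac12\cu_0$, so the constant is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.bounded}]
\emph{Step 1.} The exponent~$\eta=r$. Let~$l\coloneqq2^{(d+1)/r}\norm{u_+}_{L^r(\rho_2\cu_0)}$, which is finite by Lemma~\ref{l.decomposition}. By Chebyshev's inequality,~$u\leq l$ on half of~$\frac12\cu_0$. Put~$\rho\coloneqq\frac12(\rho_1+\rho_2)$. We apply Proposition~\ref{p.sup} between~$\rho_1$ and~$\rho$, and bound~$\E_\rho((u-l)_+)\leq\E_\rho(u_+)$ by Proposition~\ref{p.caccioppoli} between~$\rho$ and~$\rho_2$. Since~$\kappa+1-t=(d-1)/r$ by~\eqref{e.kappa}, we obtain
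\begin{equation}
\norm{u_+}_{L^\infty(\rho_1\cu_0)}^r\leq B(\delta)\int_{\rho_2\cu_0}u_+^r\,,\qquad\mbox{where}\quad B(\delta)\coloneqq C\delta^{-2\gamma}\,\Theta^{\frac{d-1}{2\theta}}
\label{e.r}
\end{equation}
and~$\gamma\coloneqq\frac r2(\gamma_0+\frac2\theta)$. In particular,~$u$ is locally bounded above.

\smallskip

\emph{Step 2.} Other exponents. We may assume that~$Y\coloneqq\norm{u_+}_{L^\eta(\rho_2\cu_0)}$ is positive and finite. If~$\eta>r$, apply~\eqref{e.r} to the subsolution~$u-l$, now with~$l\coloneqq B(\delta)^{1/\eta}Y$. Since~$(u-l)_+^r\leq l^{r-\eta}u_+^\eta$, this gives~$u\leq2l$ in~$\rho_1\cu_0$, which is~\eqref{e.bounded}.

If~$\eta<r$ and~$\rho_2<1$, the function~$f(\rho)\coloneqq\norm{u_+}_{L^\infty(\rho\cu_0)}$ is bounded on~$[\rho_1,\rho_2]$. For~$\rho<\rho'$ in this interval,~\eqref{e.r} and Young's inequality give
\begin{equation*}
f(\rho)\leq f(\rho')^{1-\eta/r}\bigl(B(\rho'-\rho)Y^\eta\bigr)^{1/r}\leq\tfrac12f(\rho')+CB(\rho'-\rho)^{1/\eta}Y\,.
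\end{equation*}
So~\eqref{e.absorb} proves~\eqref{e.bounded}. Letting~$\rho_2\uparrow1$ covers the remaining case.
\end{proof}

\section{The logarithm and the Harnack inequalities}
\label{s.harnack}

This section proves Theorem~\ref{t.harnack}. Let~$u\geq0$ be a supersolution in~$\cu_0$. By adding a positive constant, which is sent to zero at the end, we may assume that~$\essinf_{\cu_0}u>0$. We then divide~$u$ by a median of its values on~$\frac12\cu_0$. The function
\begin{equation*}
z\coloneqq\log u
\end{equation*}
belongs to~$H^1_\a$, and each of~$z$ and~$-z$ is nonpositive on half of~$\frac12\cu_0$.

\subsection{Logarithmic estimate}

If~$\psi$ is a bounded test function, then so is~$\psi/u$, by Lemma~\ref{l.calculus}(ii). Using it in the inequality for~$u$ gives
\begin{equation}
\int_{\cu_0}\psi\,|\nabla z|_\a^2\leq\int_{\cu_0}\nabla\psi\cdot\a\nabla z\leq\int_{\cu_0}|\nabla\psi|_\a\,|\nabla z|_\a\,.
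\label{e.log}
\end{equation}
In particular,~$-z$ is a subsolution. Let~$\phi\coloneqq1\wedge\sum_Q\phi_Q$, where~$Q$ runs over the cubes of~$\Q_4$ contained in~$\frac{25}{27}\cu_0$. Taking~$\psi=\phi^2$ and using the Cauchy--Schwarz inequality and~\eqref{e.cutoff}, we get
\begin{equation}
\E_{25/27}(z)\leq\int_{\cu_0}\phi^2|\nabla z|_\a^2\leq4\E(\phi)\leq C\Theta\,.
\label{e.log.energy}
\end{equation}

\subsection{Decay of the energy on level sets}

In the next estimate the coefficient of~$l$ is exactly one. This is what gives the endpoint exponent.

\begin{proposition}[Energy above a level]
\label{p.tail}
For every~$l\geq0$ and either choice of sign,
\begin{equation}
\E_{7/9}\bigl((\pm z-l)_+\bigr)\leq\exp\bigl(C\sqrt\Theta-l\bigr)\,.
\label{e.tail}
\end{equation}
\end{proposition}

\begin{proof}
We compare only the outer terms of~\eqref{e.log}, which are unchanged when~$z$ is replaced by~$-z$. It is therefore enough to treat the plus sign.

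\smallskip

\emph{Step 1.} One increment. We claim that, for~$v\coloneqq(z-l)_+$ and~$L>0$,
\begin{equation}
(1+L)\,\E_{\rho_1}\bigl((v-L)_+\bigr)\leq\E_{\rho_2}(v)+\K(v)\,.
\label{e.increment}
\end{equation}
Let~$\psi_i$ be as in Definition~\ref{d.cost}, and use~$\psi_i\wedge L$ in~\eqref{e.log}. Since~$\nabla z=\nabla v$ where~$\psi_i>0$,
\begin{equation*}
L\,\E_{\{\psi_i\geq L\}}(v)\leq\int_{\{0<\psi_i<L\}}|\nabla\psi_i|_\a\,|\nabla v|_\a\leq\E_{\{0<\psi_i<L\}}(v)+\int_{\{\psi_i>0\}}|\nabla\psi_i-\nabla v|_\a\,|\nabla v|_\a\,.
\end{equation*}
Add~$\E_{\{\psi_i\geq L\}}(v)$ to both sides. The two energies on the right then sum to at most~$\E_{\rho_2}(v)$. Almost every point of~$\rho_1\cu_0\cap\{v>L\}$ lies in~$\{\psi_i\geq L\}$ for all large~$i$, so Fatou's lemma gives~\eqref{e.increment}.

\smallskip

\emph{Step 2.} Iteration. Put~$A\coloneqq6\gamma_0+4$ and, for~$j\geq1$,
\begin{equation*}
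R_j\coloneqq\frac79+\frac4{27j}\,,\qquad\eps_j\coloneqq\frac{\sqrt\Theta}{j^2}\,,\qquad L_j\coloneqq(1+\eps_j)\Bigl(1+\frac1j\Bigr)^A-1\,.
\end{equation*}
Let~$l_1\coloneqq0$. Given~$l_j\geq0$, put~$X_j\coloneqq\E_{R_j}((z-l_j)_+)^{1/2}$. Let~$\Delta_j$ be the number given by~\eqref{e.cost.level} for~$(z-l_j)_+$, the radii~$R_{j+1}<R_j$ and~$\eps=\eps_j$, and set
\begin{equation*}
l_{j+1}\coloneqq l_j+\Delta_j+L_j\,.
\end{equation*}
By~\eqref{e.cost.level} and~\eqref{e.increment} at the level~$l_j+\Delta_j$, we have~$(1+L_j)X_{j+1}^2\leq(1+\eps_j)X_j^2$. This says that~$j^AX_j^2$ is nonincreasing. Since~$R_1=\frac{25}{27}$, the estimate~\eqref{e.log.energy} gives
\begin{equation}
X_j^2\leq C\Theta j^{-A}\,.
\label{e.decay}
\end{equation}
The gaps~$R_j-R_{j+1}$ are comparable to~$j^{-2}$. Hence~\eqref{e.cost.level} and~\eqref{e.decay} give
\begin{equation*}
\Delta_j\leq Cj^{2d+6\kappa/\theta}X_j\leq Cj^{3\gamma_0}X_j\leq C\sqrt\Theta\,j^{-2}\,.
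\end{equation*}
Also~$L_j\leq Aj^{-1}+C\sqrt\Theta\,j^{-2}$. Summing the increments, we find~$C_1(d,p,q,s,t)$ such that
\begin{equation*}
l_j\leq C_1\sqrt\Theta+A\log j\,.
\end{equation*}

Given~$l\geq C_1\sqrt\Theta$, let~$j\geq1$ be the integer part of~$\exp((l-C_1\sqrt\Theta)/A)$. Then~$l_j\leq l$, so the left side of~\eqref{e.tail} is at most~$X_j^2$. By~\eqref{e.decay}, this is at most~$C2^A\Theta\exp(C_1\sqrt\Theta-l)$, which proves~\eqref{e.tail}. For~$l<C_1\sqrt\Theta$, the bound~\eqref{e.tail} follows from~\eqref{e.log.energy}.
\end{proof}

\subsection{From energy decay to Harnack}

\begin{proof}[Proof of Theorem~\ref{t.harnack}]
We compare both sides of~\eqref{e.weak} with the median of~$u$, which is one.

\smallskip

\emph{Step 1.} The infimum. Apply Proposition~\ref{p.sup} to the subsolution~$-z$, with the radii~$\frac12$ and~$\frac79$. By~\eqref{e.tail}, for every~$l\geq0$,
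\begin{equation*}
\esssup_{\frac12\cu_0}(-z)\leq l+C\Theta^{\frac\kappa{2\theta}}\exp\bigl(C\sqrt\Theta-l/2\bigr)\,.
\end{equation*}
Taking for~$l$ a large multiple of~$\sqrt\Theta$ gives
\begin{equation}
\essinf_{\frac12\cu_0}u\geq\exp\bigl(-C\sqrt\Theta\bigr)\,.
\label{e.inf}
\end{equation}

\emph{Step 2.} The moment of order~$r^*/2$. The cube~$U\coloneqq\frac79\cu_0$ is tiled by members of~$\Q_2$. Let~$z^*:(0,|U|)\to\R$ be the nonincreasing rearrangement of~$z|_U$, and fix~$y$ with~$z^*(y)\geq1$. The function~$v\coloneqq(z-z^*(y)+1)_+$ vanishes on half of~$\frac12\cu_0$, and it is at least one on a set~$S\subseteq U$ with~$|S|\geq y$.

We average the identity~$v=P_2v+\sum_{k>2}D_kv$ over~$S$. The mean of~$|D_kv|$ over~$S$ is at most~$y^{-1/r}\norm{D_kv}_{L^r(U)}$, by H\"older's inequality. It is also at most~$3^{kd/r}\norm{D_kv}_{L^r(U)}$, because~$D_kv$ is constant on the cubes of~$\Q_k$. Since~$\frac1{r^*}=\frac1r-\frac{1-t}d$, Lemma~\ref{l.decomposition} gives
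\begin{equation*}
1\leq\norm{P_2v}_{L^\infty(U)}+\sum_{k>2}\min\bigl\{3^{kd},y^{-1}\bigr\}^{1/r}\norm{D_kv}_{L^r(U)}\leq Cy^{-1/r^*}\omega(y)\,\E_U(v)^{1/2}\,,
\end{equation*}
where
\begin{equation*}
\omega(y)\coloneqq y^{1/r^*}+\sum_{k>2}b_k\min\bigl\{(3^{kd}y)^{1/r^*},(3^{kd}y)^{-(1-t)/d}\bigr\}\,.
\end{equation*}
We insert~\eqref{e.tail} with~$l=z^*(y)-1$ and raise to the power~$r^*$ to obtain
\begin{equation*}
\exp\bigl(r^*z^*(y)/2\bigr)\leq\exp\bigl(C\sqrt\Theta\bigr)\,\frac{\omega(y)^{r^*}}y\,.
\end{equation*}
Each minimum in~$\omega$ is at most one, and its integral over~$(0,\infty)$ against~$dy/y$ is finite and independent of~$k$. By~\eqref{e.moment.lower}, it follows that~$\omega\leq C$ on~$(0,1)$ and~$\int_0^1\omega(y)\,dy/y\leq C$. Since~$r^*>1$,
\begin{equation}
\int_Uu^{r^*/2}=\int_0^{|U|}\exp\bigl(r^*z^*(y)/2\bigr)\,dy\leq e^{r^*/2}+\exp\bigl(C\sqrt\Theta\bigr)\int_0^1\omega(y)^{r^*}\frac{dy}y\leq\exp\bigl(C\sqrt\Theta\bigr)\,.
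\label{e.moment}
\end{equation}

\emph{Step 3.} Conclusion. As~$\frac58\cu_0\subseteq U$, the bounds~\eqref{e.inf} and~\eqref{e.moment} prove~\eqref{e.weak} for~$\eta=r^*/2$. Jensen's inequality extends it to smaller~$\eta$. If~$u$ is a solution, we combine~\eqref{e.weak} with Theorem~\ref{t.bounded} for~$\eta=r^*/2$, $\rho_1=\frac12$ and~$\rho_2=\frac58$. The power of~$\Theta$ in~\eqref{e.bounded} is at most~$\exp(C\sqrt\Theta)$, and~\eqref{e.harnack} follows.
\end{proof}

\appendix

\section{Calculus in the weighted space}
\label{a.calculus}

This appendix proves Lemma~\ref{l.calculus} by the usual approximation arguments.

\begin{proof}[Proof of Lemma~\ref{l.calculus}]
(i) The Cauchy--Schwarz inequality gives~$\norm{\nabla v}_{L^1(U)}^2\leq\E_U(v)\int_U\tr\a^{-1}$. By the Poincar\'e inequality, the weighted norm therefore dominates the norm of~$W^{1,1}(U)$. With Fatou's lemma, this shows that the functions of finite energy in~$W^{1,1}(U)$ form a complete space. We identify~$H^1_\a(U)$ with the closure of the smooth functions in it. The equivalence of norms on~$H^1_{\a,0}(U)$ follows from the Poincar\'e inequality in~$W^{1,1}_0(U)$. The other assertions hold for smooth functions and pass to the limit.

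(ii) Mollifications of a Lipschitz function, extended to~$\R^d$, converge in the weighted norm by dominated convergence, since~$\tr\a\in L^1$. Let smooth functions~$v_j$ converge to~$v$ in~$H^1_\a$ and almost everywhere. If~$\Phi$ is smooth with bounded derivative, then
\begin{equation*}
|\nabla\Phi(v_j)-\nabla\Phi(v)|_\a\leq\norm{\Phi'}_{L^\infty}|\nabla(v_j-v)|_\a+|\Phi'(v_j)-\Phi'(v)|\,|\nabla v|_\a\longrightarrow0\qquad\mbox{in }L^2(\cu_0)\,.
\end{equation*}
So~$\Phi(v_j)\to\Phi(v)$ in the weighted norm, and~$\Phi(v)\in H^1_\a$. For a general~$\Phi$, its mollifications~$\Phi_j$ converge uniformly, and~$\Phi_j'\to\Phi'$ boundedly outside a finite set. On the preimage of that set,~$\nabla v=0$ almost everywhere. Hence~$\Phi_j(v)\to\Phi(v)$ in the weighted norm. Taking~$\Phi(y)=y^2\wedge N$ and polarizing gives the assertion on products.

(iii) Since~$(F\wedge N)\indc_{\tau\cu_0}\to F\indc_{\tau\cu_0}$ in the weighted norm as~$N\to\infty$, we may assume that~$F\leq N$. Choose~$0\leq\zeta\in C^\infty_c(\tau\cu_0)$ with~$\zeta F=F\indc_{\tau\cu_0}$, and smooth functions~$F_j$ converging to~$F$ in~$H^1_\a$ and almost everywhere. For~$\sigma>0$, let~$\Phi\geq0$ be smooth and bounded, with bounded derivative and with~$\Phi(y)=y+\sigma$ on~$[0,N]$. By the proof of~(ii), the uniformly bounded functions~$\Phi(F_j)$ converge to~$F+\sigma$ in~$H^1_\a$ and almost everywhere. Since~$|\nabla\zeta|_\a\in L^2$, dominated convergence shows that the nonnegative functions~$\zeta\Phi(F_j)\in C^\infty_c(\cu_0)$ converge to~$\zeta F+\sigma\zeta$ in the weighted norm. Now let~$\sigma\downarrow0$.
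\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AADKM} S.~Armstrong, B.~Avelin, C.~De~Filippis, T.~Kuusi and G.~Mingione. Coarse-grained ellipticity and De Giorgi--Nash--Moser theory. arXiv:2601.05690, 2026.

\bibitem{AAKT} S.~Armstrong, B.~Avelin, T.~Kuusi and A.~Turpeinen. Coarse ellipticity and De Giorgi--Nash--Moser theory in the optimal range. arXiv:2610.11879, 2026.

\bibitem{AK} S.~Armstrong and T.~Kuusi. Renormalization group and elliptic homogenization in high contrast. arXiv:2405.10732, 2024.

\bibitem{AKM} S.~Armstrong, T.~Kuusi and J.-C.~Mourrat. \emph{Quantitative Stochastic Homogenization and Large-Scale Regularity}. Springer, 2019.

\bibitem{BS} P.~Bella and M.~Sch\"affner. Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations. \emph{Comm. Pure Appl. Math.} 74 (2021), 453--477.

\bibitem{B6} P.~B\'enilan, L.~Boccardo, T.~Gallou\"et, R.~Gariepy, M.~Pierre and J.~L.~V\'azquez. An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 22 (1995), 241--273.

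\bibitem{BG} E.~Bombieri and E.~Giusti. Harnack's inequality for elliptic differential equations on minimal surfaces. \emph{Invent. Math.} 15 (1972), 24--46.

\bibitem{CR} M.~Crouzeix and P.-A.~Raviart. Conforming and nonconforming finite element methods for solving the stationary Stokes equations~I. \emph{RAIRO S\'er. Rouge} 7 (1973), 33--75.

\bibitem{DG} E.~De~Giorgi. Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari. \emph{Mem. Accad. Sci. Torino} (3) 3 (1957), 25--43.

\bibitem{DT} E.~DiBenedetto and N.~S.~Trudinger. Harnack inequalities for quasi-minima of variational integrals. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 295--308.

\bibitem{EB} S.~Eriksson-Bique. On the resistance conjecture. arXiv:2602.05477, 2026.

\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.

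\bibitem{Fr} H.~Freudenthal. Simplizialzerlegungen von beschr\"ankter Flachheit. \emph{Ann. of Math.} (2) 43 (1942), 580--582.

\bibitem{LZ} D.~Li and K.~Zhang. A note on the Harnack inequality for elliptic equations in divergence form. arXiv:1901.06128.

\bibitem{Moser} J.~Moser. On Harnack's theorem for elliptic differential equations. \emph{Comm. Pure Appl. Math.} 14 (1961), 577--591.

\bibitem{Ny} K.~Nystr\"om. Uniform coarse ellipticity, $A_2$ weights, and boundary regularity. arXiv:2610.31463, 2026.

\bibitem{Tr} N.~S.~Trudinger. On the regularity of generalized solutions of linear, non-uniformly elliptic equations. \emph{Arch. Rational Mech. Anal.} 42 (1971), 50--62.

\end{thebibliography}

\end{document}
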